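\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hmu}{\hat\mu}
\newcommand{\htau}{\hat\tau}
\newcommand{\OT}{\operatorname{OT}^{\pm}}
\newcommand{\dconv}{\xrightarrow{\ \mathcal{D}\ }}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}
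\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{\bf Optimal Transport Limit Laws in Factorial Designs\\ on Continuous Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Groppe et al.\ derived the joint limit distribution of the empirical optimal transport (OT) costs of the contrasts in a factorial design on a finite space, and left continuous domains open. We treat the Euclidean cost for densities bounded above and below on a convex body in $\R^d$. For $d\ge3$ we give a necessary and sufficient condition for their limit law, in terms of the gradients of nearly optimal dual solutions. The condition may hold or fail for $d=3$ and $d=4$, and it always fails for $d\ge5$. For $d=2$ our necessary and sufficient conditions for asymptotic linearity differ by a logarithm, and the limit law holds for all nonzero real analytic contrasts. With two samples, these are central limit theorems for the $1$-Wasserstein distance between measures with a common support, centered at the population value. The Lipschitz functions are not a Donsker class here, so the usual delta method is unavailable. We use instead a chaining argument over thin tubes along approximate transport rays.
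\end{abstract}

\section{Introduction}

A factorial experiment produces independent samples from distributions $\mu^1,\dots,\mu^K$, one for each combination of factor levels. Its effects are described by contrasts, that is, by linear combinations of these distributions whose coefficients sum to zero. Examples are the differences $\mu^i-\mu^j$ in a one-way layout and the interaction $\frac14(\mu^{11}-\mu^{12}-\mu^{21}+\mu^{22})$ in a $2\times2$ layout.

\citet{Groppe} measure the size of a contrast by its OT cost and base their factorial design OT test (FDOTT) on the empirical costs. Their main result, Theorem~2.1, gives the joint limit law of these costs on a finite ground space. In their Remark~1.2 they ask for an extension to $\R^d$. We show that the answer depends on both the dimension and the contrast, and we characterize it in every dimension $d\ge3$.

\subsection{Optimal Transport for Signed Measures}

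Let $\X\subset\R^d$, $d\ge2$, be compact and convex with nonempty interior. For a signed measure $\tau$ on $\X$ of total mass zero, let $\OT(\tau)$ be the minimal cost of transporting $\tau^+$ to $\tau^-$ for the cost $|x-y|$. Write $\tau(f)=\int f\,d\tau$ and let $\Phi$ be the set of $1$-Lipschitz functions on $\X$. By Kantorovich--Rubinstein duality,
\[
\OT(\tau)=\max_{f\in\Phi}\tau(f).
\]
This formula does not involve the Jordan decomposition. The sets of $\eps$-optimal and optimal potentials are
\[
\Phi^\eps(\tau)=\{f\in\Phi:\tau(f)\ge\OT(\tau)-\eps\},\qquad \Phi^*(\tau)=\Phi^0(\tau).
\]
Uniqueness and convergence of potentials are always understood modulo additive constants. In this sense $\Phi$ is compact in the uniform norm.

\subsection{The Statistical Setting}\label{sec:setting}

Throughout, $\mu^1,\dots,\mu^K$ are probability measures on $\X$ with densities bounded above and bounded away from zero. Let $\hmu^1,\dots,\hmu^K$ be the empirical measures of independent i.i.d.\ samples of sizes $n_k=n_k(n)$, $n\in\mathbb N$, where $n/n_k\to\delta_k\in(0,\infty)$. Let $L\in\R^{M\times K}$ have nonzero rows, each summing to zero, and put
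\[
\tau_m=\sum_kL_{mk}\mu^k,\qquad \htau_m=\sum_kL_{mk}\hmu^k .
\]
Let $G^1,\dots,G^K$ be independent centered separable Gaussian processes on $\Phi$ with covariances $\delta_k\Cov_{\mu^k}(f,f')$. The limit law in question is
\begin{equation}\label{eq:law}
\sqrt n\,\bigl[\OT(\htau_m)-\OT(\tau_m)\bigr]_{m=1}^M\dconv\Bigl[\sup_{f\in\Phi^*(\tau_m)}\sum_kL_{mk}G^k(f)\Bigr]_{m=1}^M .
\end{equation}
On a finite space the right-hand side is the directional derivative of $\OT$. There \eqref{eq:law} is Theorem~2.1 of \citet{Groppe}, up to a constant factor in the normalization.

\subsection{Theory: Main Results}

Define
\begin{equation}\label{eq:omega}
\cS(f)=\int_\X\bigl(1-|\nabla f|^2\bigr)^{\frac{d+1}{2d}}dx,\qquad
\omega_\tau(\eps)=\sup_{f\in\Phi^\eps(\tau)}\cS(f).
\end{equation}
The modulus $\omega_\tau$ measures how much slack a nearly optimal potential can leave in the Lipschitz constraint. The empirical problem uses such slack to fit sampling noise, which creates a bias. We call $\tau$ \emph{stable} if, as $\eps\to0$,
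\begin{equation}\label{eq:stable}
\omega_\tau(\eps)=o\bigl(\eps^{1-2/d}\bigr)\quad(d\ge3),\qquad
\omega_\tau(\eps)=o\bigl((\log(1/\eps))^{-3/4}\bigr)\quad(d=2).
\end{equation}
Theorem~\ref{thm:main} states that for $d\ge3$ the limit law \eqref{eq:law} holds \emph{if and only if} every $\tau_m$ is stable. For $d=2$ stability is sufficient. No smoothness of densities or potentials is assumed. The consequences are as follows.
\begin{itemize}
\item For $d=2$ the law holds for all nonzero real analytic contrasts.
\item For $d=3$ it holds on the unit cube for a contrast with density proportional to $\cos(2\pi x_1)$, and it fails for $\sin(2\pi x_1)$.
\item For $d=4$ it fails for both of these, but it holds for an explicit contrast on another convex body.
\item For $d\ge5$ it never holds.
\end{itemize}

\subsection{Related Work}

The theorem of \citet{Groppe} builds on the two-sample result of \citet{Sommerfeld}. Closest to our work is \citet{Hundrieser}, who obtain limit laws of the form \eqref{eq:law} whenever the class of potentials is Donsker. For the Euclidean cost this covers the real line, measures with disjoint compact supports in dimensions two and three, and cases where one measure has low-dimensional support. It does not cover our setting, because $\sqrt n\,\E\OT(\hmu^k-\mu^k)$ diverges \citep{Dudley,AKT}. For the distance cost on the real line see also the survey of \citet{Survey}.

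More is known for strictly convex costs. \citet{delBarrio} prove central limit theorems centered at the expectation in all dimensions. For the quadratic cost and smooth potentials, centering at the population value is possible when $d\le3$ \citep{Plugin,Kono}. For the distance cost, the worst-case rate of the empirical cost is $n^{-1/d}$ in high dimension \citep{Sharp}, but this does not decide what happens for a given pair of measures. Recently, \citet{Xu} gave an example of two distinct smooth densities on the square whose bias for the distance cost is $O(n^{-1}\log n)$, and left open how the distributions determine the order of the bias. The recent results of \citet{AGGT} and \citet{Feng} concern equal distributions. We know of no earlier characterization of \eqref{eq:law} for overlapping densities, and of no earlier proof of it for such densities in dimension three or four, even with $K=2$.

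Several of our tools adapt known ideas. Lemma~\ref{lem:arms} is an approximate form of classical estimates on transport rays \citep{EG,CFM}. The covering argument is the one for slowly varying metrics \citep[Section~1.4]{Hormander}. Nearest neighbor lower bounds are standard in random matching, and the planar upper bound uses a vector field as in \citet{AST}. The use of independent copies in Lemma~\ref{lem:random} is in the spirit of Nikishin--Maurey factorization.

\subsection{Organization}

Section~\ref{sec:theory} contains the limit theorems, criteria for stability, and examples. Section~\ref{sec:action} gives confidence intervals, and Section~\ref{sec:discussion} discusses what remains open. The proofs are in Appendix~\ref{app}.

\section{Theory: Limit Distributions}\label{sec:theory}

\subsection{Factorial Design}

\begin{theorem}\label{thm:main}
In the setting of Section~\ref{sec:setting}, consider the following statements.
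\begin{enumerate}[(a)]
\item The suprema in \eqref{eq:law} are almost surely finite, and \eqref{eq:law} holds.
\item Every $\tau_m$ has a unique optimal potential $u_m$, and
\[
\OT(\htau_m)-\OT(\tau_m)=(\htau_m-\tau_m)(u_m)+o_\PP(n^{-1/2}).
\]
\item Every $\tau_m$ is stable in the sense of \eqref{eq:stable}.
\end{enumerate}
If $d\ge3$, the three statements are equivalent. If $d=2$, then (c) implies (b), and (b) implies both (a) and $\lim_{\eps\to0}\omega_{\tau_m}(\eps)=0$ for all $m$.
\end{theorem}

For a scale factor $s>0$, the FDOTT statistic is $T_n^L(\hmu)=s^{-1}\sqrt n\sum_m\OT(\htau_m)$. Its population version $T_n^L(\mu)$ is defined with $\tau_m$ in place of $\htau_m$.

\begin{theorem}\label{thm:fdott}
If every $\tau_m$ is stable, then
\[
T_n^L(\hmu)-T_n^L(\mu)\dconv\mathcal N(0,\varsigma^2),\qquad
\varsigma^2=\frac1{s^2}\sum_k\delta_k\Var_{\mu^k}\Bigl(\sum_mL_{mk}u_m\Bigr)>0 .
\]
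Conversely, if $d\ge3$ and $T_n^L(\hmu)-T_n^L(\mu)$ converges in distribution to a law with mean zero, then every $\tau_m$ is stable.
\end{theorem}

Necessity rests on a lower bound for the bias.

\begin{proposition}\label{prop:bias}
There is $c>0$ such that, for all large $n$, all $m$ and all $\eps\ge0$,
\[
\E\OT(\htau_m)-\OT(\tau_m)\ge c\,n^{-1/d}\omega_{\tau_m}(\eps)-\eps .
\]
\end{proposition}

\begin{corollary}\label{cor:five}
The bias is always at least of order $n^{-2/(d-1)}$. For $d\ge5$ no contrast is stable, and \eqref{eq:law} fails.
\end{corollary}

\begin{remark}[Normality]
On a finite space, non-unique potentials produce non-Gaussian limits. For $d\ge3$ they give $\omega_{\tau_m}(0)>0$, see \eqref{eq:para}. The bias is then at least of order $n^{-1/d}$, and the statistic diverges. So for $d\ge3$ the limit in \eqref{eq:law} is Gaussian whenever the law holds.
\end{remark}

\subsection{Criteria for Stability}

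Let $\tau$ be a contrast with density $g$, and write $|A|$ for Lebesgue measure. We call a nonnegative $\sigma\in L^1(\X)$ a \emph{transport density} of $\tau$ if
\begin{equation}\label{eq:sigma}
\int\sigma\,dx=\OT(\tau)\qquad\text{and}\qquad\tau(f)\le\int|\nabla f|\,\sigma\,dx\quad\text{for all }f\in\Phi .
\end{equation}
By mollification it suffices to check the inequality for smooth $f$. If $\pi$ is an optimal plan from $\tau^+$ to $\tau^-$, the measure
\begin{equation}\label{eq:sigmapi}
A\mapsto\int\operatorname{length}(A\cap[x,y])\,d\pi(x,y)
\end{equation}
is absolutely continuous, because $\tau^+$ is \citep[Section~4.3]{Santambrogio}. Its density satisfies \eqref{eq:sigma}.

\begin{proposition}\label{prop:sigma}
The contrast $\tau$ is stable if it has a transport density such that, as $t\to0$,
\[
|\{\sigma\le t\}|=o\bigl((\log(1/t))^{-3/4}\bigr)\quad(d=2),\qquad
|\{\sigma\le t\}|=o\bigl(t^{d/2-1}\bigr)\quad(d=3,4).
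\]
\end{proposition}

The next criterion can be checked without solving the transport problem.

\begin{proposition}\label{prop:density}
Let $\Sigma\subset\R^d$ be a nonempty compact set that meets every segment joining $\{g>0\}$ to $\{g<0\}$. Suppose that, for some $a,c,C>0$,
\[
|\{\dist(\cdot,\Sigma)\le r\}|\le Cr\quad(0<r\le1),\qquad |g|\ge c\dist(\cdot,\Sigma)^a\quad\text{on }\X .
\]
Then the transport density \eqref{eq:sigmapi} satisfies $|\{\sigma\le t\}|=O(t^{1/(1+a)})$. Hence $\tau$ is stable if $d=2$, or if $d=3$ and $a<1$.
\end{proposition}

\subsection{Factorial Design: Examples}

\begin{example}[General layouts]
Let $d=2$ and let all densities be real analytic near $\X$, as for truncated Gaussian mixtures. Then every nonzero contrast is stable. Indeed, let $\Sigma$ be the zero set of $g$ in a slightly larger convex polygon. It is a finite union of points and arcs of finite length, and the lower bound on $|g|$ is \L ojasiewicz's inequality \citep{BM}.

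For $d=3$, Proposition~\ref{prop:density} covers every contrast with $|g|$ bounded away from zero whose sign changes only across finitely many compact Lipschitz surfaces.
\end{example}

\begin{example}[An effect in one coordinate]
Let $\X=[0,1]^d$ with $d\in\{3,4\}$. Suppose that $g$ depends only on $x_1$, and put $\Gamma(x_1)=\int_0^{x_1}g$. Then $\tau(f)=-\int\Gamma\,\partial_1f$, so $\sigma=|\Gamma(x_1)|$ is a transport density. We claim that
\[
\tau\text{ is stable}\iff p(t):=|\{|\Gamma|\le t\}|=o(t^{d/2-1}).
\]
Sufficiency is Proposition~\ref{prop:sigma}. For necessity, let $f$ be the function of $x_1$ with derivative $-\operatorname{sign}\Gamma$ on $\{|\Gamma|>t\}$ and zero elsewhere. It is $tp(t)$-optimal, and $\cS(f)=p(t)$. Stability gives $p(t)=o((tp(t))^{1-2/d})$, which is the claim.

For $g\propto\cos(2\pi x_1)$ we have $p(t)\asymp t$, and for $g\propto\sin(2\pi x_1)$ we have $p(t)\asymp\sqrt t$. So for $d=3$ the first contrast is stable and the second is not. In particular, $a=1$ cannot be allowed in Proposition~\ref{prop:density}. For $d=4$ no contrast of this form is stable, since $|\Gamma(x_1)|\le Cx_1$.
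\end{example}

\begin{example}[A stable contrast in dimension four]
Let $\X=\{(x,y)\in\R^2\times\R^2:|x|+|y|\le1\}$. Let $\mu^2$ be uniform, and let $\tau=\mu^1-\mu^2$ have density $c(5|x|-2)$ with $c>0$ small. Use coordinates $(x,y)=((1-t)\theta,tz)$ with $t\in[0,1]$, $|\theta|=1$ and $|z|\le1$. The volume element is $t^2(1-t)\,dt\,d\theta\,dz$, and $t^2(1-t)(3-5t)$ is the derivative of $t^3(1-t)^2$. Therefore
\[
\tau(f)=-c\iiint\partial_tf\;t^3(1-t)^2\,dt\,d\theta\,dz\le\int|\nabla f|\,\sigma,\qquad\sigma=c\,t(1-t)\sqrt{1+|z|^2}.
\]
The $1$-Lipschitz function $u=-\sqrt{(1-|x|)^2+|y|^2}$ has $\tau(u)=\int\sigma$, so $\sigma$ is a transport density. Since $|\{\sigma\le r\}|=O(r^2)$, the contrast is stable.
\end{example}

\section{FDOTT in Action}\label{sec:action}

Theorem~\ref{thm:fdott} gives confidence intervals for the effect size $\vartheta=s^{-1}\sum_m\OT(\tau_m)$ without binning the data. Put $\hat\vartheta=s^{-1}\sum_m\OT(\htau_m)$. Choose optimal potentials $\hat u_m\in\Phi^*(\htau_m)$ measurably, and set
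\[
\hat\varsigma^2=\frac1{s^2}\sum_k\frac n{n_k}\Var_{\hmu^k}\Bigl(\sum_mL_{mk}\hat u_m\Bigr).
\]

\begin{corollary}\label{cor:ci}
If every $\tau_m$ is stable, then $\sqrt n(\hat\vartheta-\vartheta)/\hat\varsigma\dconv\mathcal N(0,1)$.
\end{corollary}

The interval needs only the dual solutions of the $M$ transport problems that define the statistic.

\section{Discussion}\label{sec:discussion}

For $d\ge3$ the characterization is complete in the setting of Section~\ref{sec:setting}. For $d=2$ it is not: a logarithmic gap remains between the necessary and the sufficient condition in Theorem~\ref{thm:main}.

The zero contrast is never stable. Our positive results thus concern inference on effects that are present. They do not calibrate a test of $L\mu=0$, which on continuous domains needs a different centering.

The lower bound on the densities is used only for necessity and for $\varsigma>0$. Convexity of $\X$ is used throughout, and we have not treated unbounded domains or other metrics.

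\begin{thebibliography}{99}\small
\bibitem[Ajtai et al.(1984)]{AKT} Ajtai, M., Koml\'os, J. and Tusn\'ady, G. (1984). On optimal matchings. \emph{Combinatorica} 4.
\bibitem[Ambrosio et al.(2019)]{AST} Ambrosio, L., Stra, F. and Trevisan, D. (2019). A PDE approach to a 2-dimensional matching problem. \emph{Probab. Theory Related Fields} 173.
\bibitem[Armegioiu et al.(2026)]{AGGT} Armegioiu, V., Goldman, M., Grotto, F. and Trevisan, D. (2026). Exact asymptotics for the 2D Euclidean random matching problem. arXiv:2609.08717.
\bibitem[Bierstone and Milman(1988)]{BM} Bierstone, E. and Milman, P. (1988). Semianalytic and subanalytic sets. \emph{Publ. Math. IH\'ES} 67.
\bibitem[Caffarelli et al.(2002)]{CFM} Caffarelli, L., Feldman, M. and McCann, R. (2002). Constructing optimal maps for Monge's transport problem as a limit of strictly convex costs. \emph{J. Amer. Math. Soc.} 15.
\bibitem[del Barrio et al.(2024)]{delBarrio} del Barrio, E., Gonz\'alez-Sanz, A. and Loubes, J.-M. (2024). Central limit theorems for general transportation costs. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 60.
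\bibitem[del Barrio et al.(2025)]{Survey} del Barrio, E., Gonz\'alez-Sanz, A., Loubes, J.-M. and Rodr\'iguez-V\'itores, D. (2025). Distributional limit theory for optimal transport. arXiv:2505.19104.
\bibitem[Dudley(1969)]{Dudley} Dudley, R. M. (1969). The speed of mean Glivenko--Cantelli convergence. \emph{Ann. Math. Statist.} 40.
\bibitem[Evans and Gangbo(1999)]{EG} Evans, L. C. and Gangbo, W. (1999). Differential equations methods for the Monge--Kantorovich mass transfer problem. \emph{Mem. Amer. Math. Soc.} 137.
\bibitem[Feng and Mordant(2026)]{Feng} Feng, S. and Mordant, G. (2026). Fluctuations of the quadratic matching cost on the flat torus: dimensions two, three and four. arXiv:2609.26597.
\bibitem[Groppe et al.(2025)]{Groppe} Groppe, M., Niem\"oller, L., Hundrieser, S., Ventzke, D., Blob, A., K\"oster, S. and Munk, A. (2025). Optimal transport based testing in factorial designs. arXiv:2509.13970.
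\bibitem[H\"ormander(1983)]{Hormander} H\"ormander, L. (1983). \emph{The Analysis of Linear Partial Differential Operators I}. Springer.
\bibitem[Hundrieser et al.(2024)]{Hundrieser} Hundrieser, S., Klatt, M., Staudt, T. and Munk, A. (2024). A unifying approach to distributional limits for empirical optimal transport. \emph{Bernoulli} 30. arXiv:2202.12790.
\bibitem[Kono(2026)]{Kono} Kono, H. (2026). Central limit theorems for optimal transport functionals. arXiv:2610.27857.
\bibitem[Manole et al.(2024)]{Plugin} Manole, T., Balakrishnan, S., Niles-Weed, J. and Wasserman, L. (2024). Plugin estimation of smooth optimal transport maps. \emph{Ann. Statist.} 52.
\bibitem[Manole and Niles-Weed(2024)]{Sharp} Manole, T. and Niles-Weed, J. (2024). Sharp convergence rates for empirical optimal transport with smooth costs. \emph{Ann. Appl. Probab.} 34.
\bibitem[Santambrogio(2015)]{Santambrogio} Santambrogio, F. (2015). \emph{Optimal Transport for Applied Mathematicians}. Birkh\"auser.
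\bibitem[Sommerfeld and Munk(2018)]{Sommerfeld} Sommerfeld, M. and Munk, A. (2018). Inference for empirical Wasserstein distances on finite spaces. \emph{J. R. Stat. Soc. B} 80.
\bibitem[van der Vaart and Wellner(1996)]{VW} van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.
\bibitem[Xu(2026)]{Xu} Xu, Y. (2026). Random matching between distinct distributions in two dimensions. arXiv:2610.40509.
\end{thebibliography}

\appendix
\section{Proofs}\label{app}

Constants $c,C$ and those implicit in $\lesssim$ and $\asymp$ may depend on the data of Section~\ref{sec:setting}. They never depend on $n$, on the parameters $h,\beta$ below, or on the points and Lipschitz functions involved. Put
\[
\alpha=\frac{d+1}{2d},\qquad\gamma=\frac{d+1}{d-1}\in(1,3],\qquad\text{so that}\quad\alpha=\frac{\gamma}{1+\gamma}.
\]
Fix a row of $L$ and drop the index $m$. Write $\omega=\omega_\tau$ and $D(f)=\OT(\tau)-\tau(f)$. The functional $D$ is affine and nonnegative on $\Phi$. For $f,u\in\Phi$ and $F=(f+u)/2$, the parallelogram identity gives $|\nabla f-\nabla u|^2\le4(1-|\nabla F|^2)$. Hence
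\begin{equation}\label{eq:para}
\int|\nabla f-\nabla u|^{(d+1)/d}\le4\,\omega(\eps)\qquad\text{for }f,u\in\Phi^\eps(\tau).
\end{equation}
In particular, the optimal potential is unique if $\omega(0)=0$.

If $I\subset\X$ is a segment of length $\lambda\ge0$ and $0<w\le1$, then
\begin{equation}\label{eq:vol}
|\{y\in\X:\dist(y,I)\le w\}|\gtrsim(\lambda+w)w^{d-1},
\end{equation}
because this set contains $(1-t)I+t\X$ for $t=w/(2+\diam\X)$.

\subsection{Approximate Transport Rays}

For $F\in\Phi$ define the reduced cost
\[
c_F(x,y)=|x-y|-F(x)+F(y)\ge0 .
\]
A pair $(a,b)\in\X^2$ is called \emph{$(\ell,\eta)$-arms} at $x$ for $F$ if
\[
|a-x|,\ |x-b|\ge\ell\qquad\text{and}\qquad c_F(a,x),\ c_F(x,b)\le\eta .
\]
Its direction is $e=(a-x)/|a-x|$. We write $z^\perp$ for the component of $z$ orthogonal to $e$. Since $c_F$ is nonnegative and additive along segments, arms can be shortened without increasing their reduced cost.

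\begin{lemma}\label{lem:arms}
Let $(a,b)$ be $(\ell,\eta)$-arms at $x$ with $a=x+\ell e$ and $b=x-\ell e'$, where $|e|=|e'|=1$.
\begin{enumerate}[(i)]
\item We have $|e-e'|\le\sqrt{8\eta/\ell}$. Any other $(\ell,\eta)$-arms at $x$ have direction within $2\sqrt{8\eta/\ell}$ of $e$.
\item If $y=x+z\in\X$ and $|z|\le\ell/4$, then
\[
c_F(a,y)+c_F(y,b)+|F(y)-F(x)-e\cdot z|\lesssim\eta+|z^\perp|^2/\ell .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume $\eta<\ell$. Then $\ell|e+e'|\ge F(a)-F(b)\ge2\ell-2\eta$, so $|e-e'|^2=4-|e+e'|^2\le8\eta/\ell$. Given other arms $(\tilde a,\tilde b)$, apply this to $(\tilde a,b)$.

(ii) Put $E=\eta+|z^\perp|^2/\ell$. From $\sqrt{A^2+B^2}\le A+B^2/(2A)$ we get
\[
0\le|a-y|-(\ell-e\cdot z)\le|z^\perp|^2/\ell .
\]
The component of $z$ orthogonal to $e'$ has length at most $|z^\perp|+\ell|e-e'|$. In the same way, (i) therefore gives $|y-b|\le\ell+e'\cdot z+CE$. Also
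\[
|(e'-e)\cdot z|\le\ell|e-e'|^2+|e-e'||z^\perp|\lesssim E.
\]
Thus $c_F(a,y)+c_F(y,b)\le|a-y|+|y-b|-2\ell+2\eta\lesssim E$. The remaining bound follows from the identity $F(y)-F(x)=c_F(a,y)-c_F(a,x)+\ell-|a-y|$.
\end{proof}

Fix $h\in(0,1]$ and put $H_h(\lambda)=h^{1+\gamma}\lambda^{-\gamma}$. Let $\ell(x)=\ell_{F,h}(x)$ be the supremum of $h$ and of all $\lambda$ for which $(\lambda,H_h(\lambda))$-arms exist at $x$. By compactness, $\ell$ is upper semicontinuous, and such arms exist for $\lambda=\ell(x)$ if $\ell(x)>h$. In that case let $e(x)$ be the direction of one such pair. If $\ell(x)=h$, let $e(x)$ be any unit vector. Define the \emph{height} $\eta=\eta_{F,h}=H_h(\ell)$ and the \emph{width} $w=\sqrt{\eta\ell}$. Then
\begin{equation}\label{eq:ident}
\eta\le w\le h\le\ell,\qquad\ell w^{d-1}=h^d,\qquad w^{d+1}=h^d\eta,\qquad h(\eta/\ell)^\alpha=\eta .
\end{equation}
Since $H_h(2\ell)\ge\eta/8$,
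\begin{equation}\label{eq:max}
\text{there are no $(2\ell(x),\eta(x)/8)$-arms at $x$.}
\end{equation}
For $\beta\in(0,1]$ put $\bar\ell=\max(\beta\ell,w)\in[w,\ell]$. With all quantities evaluated at $x$, define
\[
\|z\|_{x,\beta}^2=\frac{|z|^2}{\bar\ell^2}+\frac{|z^\perp|^2}{w^2},\qquad
T_x^\beta(r)=\{y\in\X:\|y-x\|_{x,\beta}<r\},\qquad T_x=T_x^1(1/4).
\]
These \emph{tubes} are convex, and $T_x^\beta(r)\subset T_x^1(r)$. The shortened tubes with $\beta<1$ are needed only in Section~\ref{sec:chain}.

\begin{lemma}\label{lem:tubes}
Let $\ell,\bar\ell,\eta,w,e$ be evaluated at $x$.
\begin{enumerate}[(i)]
\item For $0<r\le1$ we have $|T_x^\beta(r)|\asymp r^d\bar\ell w^{d-1}$. In particular, $|T_x|\asymp h^d$.
\item If $y\in T_x$, then $\ell(y)\asymp\ell$ and $|e(y)-e|\lesssim w/\ell$. Hence $\eta(y)\asymp\eta$, $w(y)\asymp w$ and $\|\cdot\|_{y,\beta}\asymp\|\cdot\|_{x,\beta}$. The same comparisons hold at a fixed point between the parameters $h$ and $2h\le1$.
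\item We have $\ell\int_{T_x}(1-\partial_eF)\lesssim\eta h^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The upper bound is clear. By convexity, it suffices to prove the lower bound for $r=1$. If $\ell>h$, the segment $[x,x+\bar\ell e/4]$ lies in $\X$, and its $w/4$-neighborhood in $\X$ lies in $T_x^\beta(1)$. Now apply \eqref{eq:vol}. If $\ell=h$, use the segment $\{x\}$.

(ii) If $\ell>h$, Lemma~\ref{lem:arms}(ii) shows that the arms at $x$ are $(\ell/2,C\eta)$-arms at $y$. Their direction at $y$ is within $Cw/\ell$ of $e$. Since $C\eta\le H_h(c\ell)$ for small $c$, we get $\ell(y)\ge c\ell$. This bound is trivial if $\ell=h$.

If both $\ell$ and $\ell(y)$ exceed $h$, Lemma~\ref{lem:arms}(i) at $y$ now gives $|e(y)-e|\lesssim w/\ell$. Otherwise $\ell\asymp h\asymp w$, and this bound is trivial as well.

Suppose next that $\ell'=\ell(y)\ge4\ell$. The component of $x-y$ orthogonal to $e(y)$ has length $O(w)$. By Lemma~\ref{lem:arms}(ii) at $y$, there are arms at $x$ of length at least $2\ell$ and reduced cost at most $C(\eta(y)+w^2/\ell')\le2C\eta\ell/\ell'$. By \eqref{eq:max} this exceeds $\eta/8$, so $\ell'\lesssim\ell$.

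Replacing $e$ by $e(y)$ changes $|z^\perp|/w$ by at most $C|z|/\ell\le C|z|/\bar\ell$. This gives the equivalence of the norms. Finally, $H_h(\lambda)\le H_{2h}(\lambda)\le H_h(\lambda/4)$ implies $\ell_{F,h}\le\ell_{F,2h}\le4\ell_{F,h}$, and the directions are compared as before.

(iii) On $T_x$ we have $|F(y)-F(x)-e\cdot(y-x)|\lesssim\eta$. This is Lemma~\ref{lem:arms}(ii) if $\ell>h$, and it is trivial otherwise. So the integral of $1-\partial_eF$ over any chord of $T_x$ parallel to $e$ is $O(\eta)$. The projection of $T_x$ onto $e^\perp$ has measure $O(w^{d-1})=O(h^d/\ell)$.
\end{proof}

\begin{lemma}\label{lem:cover}
Fix $r\in(0,1/4]$. There are finitely many points $x_i$ such that the tubes $T_{x_i}^\beta(r)$ cover $\X$ and the tubes $T_{x_i}^\beta(cr)$ are pairwise disjoint. Each $T_x^\beta(1/4)$ meets at most $C(r)$ of the tubes $T_{x_i}^\beta(1/4)$.
\end{lemma}

\begin{proof}
Take a maximal disjoint family of tubes $T_{x_i}^\beta(cr)$. It is finite by Lemma~\ref{lem:tubes}(i). If two tubes of radius at most $1/4$ meet, their norms are equivalent, since both are equivalent to the norm at a common point. Every $T_x^\beta(cr)$ meets some $T_{x_i}^\beta(cr)$, so $x\in T_{x_i}^\beta(r)$ if $c$ is small.

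If $T_{x_i}^\beta(1/4)$ meets $T_x^\beta(1/4)$, then $T_{x_i}^\beta(cr)$ lies in the ellipsoid $\{\|\cdot-x\|_{x,\beta}\le C\}$. By Lemma~\ref{lem:tubes}(i) it fills a fraction $\gtrsim r^d$ of that ellipsoid. Disjointness bounds the number of such $i$.
\end{proof}

Define the forward and backward neighborhoods
\[
N^+(x)=\{y\in\X:c_F(x,y)\le\eta(x)/8\},\qquad N^-(x)=\{y\in\X:c_F(y,x)\le\eta(x)/8\}.
\]
Let $\X^\pm$ be the Borel set of all $x$ for which $N^\pm(x)$ lies in the open ball $B(x,2\ell(x))$.

\begin{lemma}\label{lem:blocked}
We have $\X=\X^+\cup\X^-$, and $|N^\pm(x)|\lesssim h^d$ for $x\in\X^\pm$.
\end{lemma}

\begin{proof}
The first claim is \eqref{eq:max}. The second is clear if $\ell(x)=h$. Otherwise let $(a,b)$ be the arms at $x\in\X^+$, and let $y=x+z\in N^+(x)$ with $z\ne0$. Then $|z|<2\ell$, and $(a,y)$ are $(\min(\ell,|z|),\eta)$-arms at $x$. Lemma~\ref{lem:arms}(i) gives $|z^\perp|\lesssim\sqrt{\eta\ell}=w$. Hence $|N^+(x)|\lesssim\ell w^{d-1}=h^d$. The case of $\X^-$ is symmetric.
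\end{proof}

\subsection{Heights and the Modulus}

\begin{proposition}\label{prop:heights}
For $F\in\Phi$, $h\in(0,1]$ and $I=\int_\X\eta_{F,h}\,dx$,
\[
h\,\cS(F)\lesssim I\lesssim h\,\omega\bigl(D(F)+CI\bigr).
\]
\end{proposition}

\begin{proof}
Cover $\X$ by tubes $T_{x_i}$ as in Lemma~\ref{lem:cover}, with $\beta=1$ and $r=1/4$. By Lemma~\ref{lem:tubes}, $I\asymp\sum_i\eta(x_i)h^d$. Since $1-|\nabla F|^2\le2(1-\partial_eF)$, Jensen's inequality, Lemma~\ref{lem:tubes}(iii) and \eqref{eq:ident} give
\[
h\int_{T_x}(1-|\nabla F|^2)^\alpha\lesssim h(\eta/\ell)^\alpha h^d=\eta h^d .
\]
Summing over the cover proves the first inequality. For the second, we construct $\tilde F\in\Phi$ with $\|\tilde F-F\|_{L^1}\lesssim I$ and $h\,\cS(\tilde F)\gtrsim I$. This suffices, because $\tau$ has a bounded density and so $D(\tilde F)\le D(F)+CI$.

\emph{Step 1: Construction.} Let $\mathcal P^\pm$ be Poisson processes of intensity $h^{-d}$ on $\X^\pm$. With empty maxima equal to zero, define
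\[
F^+(y)=F(y)+\max_{z\in\mathcal P^+}\Bigl(\frac{\eta(z)}8-c_F(z,y)\Bigr)_+,\qquad
F^-(y)=F(y)-\max_{z\in\mathcal P^-}\Bigl(\frac{\eta(z)}8-c_F(y,z)\Bigr)_+ .
\]
The function $F^+$ is the maximum of $F$ and the cones $F(z)+\eta(z)/8-|\cdot-z|$, so $F^+\in\Phi$. Likewise $F^-\in\Phi$. Put $\tilde F=(\E F^++\E F^-)/2$. Bounding the maxima by sums and using Lemma~\ref{lem:blocked}, we get $\E\|F^\pm-F\|_{L^1}\lesssim h^{-d}\int\eta(z)h^d\,dz=I$.

\emph{Step 2: Three sets in each tube.} Fix $x$ and evaluate $\ell,\eta,w,e$ there. Let $c_1\in(0,1]$ be a constant with $\eta(\cdot)\ge c_1\eta$ on $T_x$. We claim that there are sets $U_{-1},U_0,U_1\subset T_x$ of measure $\gtrsim h^d$ such that
\begin{equation}\label{eq:U}
c_F\le c_1\eta/16\qquad\text{on }(U_1\times U_0)\cup(U_0\times U_{-1}).
\end{equation}
If $\ell=h$, take all three equal to $\X\cap B(x,c_1h/64)$.

Otherwise split $[x,x+\ell e/8]$ into $N$ equal pieces, of half-length $\lambda=\ell/(16N)$. By additivity, one piece has reduced cost at most $\eta/N$. Its endpoints are $(\lambda,\eta/N)$-arms at its midpoint $p$. Let $U_j$ consist of the points of $\X$ within distance $\rho=\lambda w/(64\ell)$ of the segment $\{p+te:|t-j\lambda/8|\le\lambda/64\}$. Then $U_j\subset T_x\cap B(p,\lambda/4)$, and $|U_j|\gtrsim N^{-d}h^d$ by \eqref{eq:vol}.

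Since $\rho^2/\lambda\le\eta/N$, Lemma~\ref{lem:arms}(ii) at $p$ gives $|F(y)-F(p)-e\cdot(y-p)|\lesssim\eta/N$ on these sets. For $z\in U_j$ and $y\in U_{j-1}$ we have $e\cdot(z-y)\ge\lambda/16$, and hence $|z-y|\le e\cdot(z-y)+C\rho^2/\lambda$. Thus $c_F(z,y)\lesssim\eta/N$. A large constant $N$ gives \eqref{eq:U}.

\emph{Step 3: Slack.} At least half of $U_0$ lies in $\X^+$, or at least half lies in $\X^-$. Assume the former. The other case is symmetric, with $F^-$ and $U_1$. By Fubini's theorem, for almost every $y\in U_{-1}$ the function $F^+$ is almost surely differentiable at $y$, and $q:=\nabla\E F^+(y)=\E\nabla F^+(y)$.

With probability at least some constant $c_2>0$, the process $\mathcal P^+$ has a point in $U_0$. On this event $F^+(y)-F(y)\ge c_1\eta/16$ by \eqref{eq:U}. A point $z\in\mathcal P^+$ attaining the maximum then satisfies $\eta(z)\ge c_1\eta/2$ and $y\in N^+(z)$. Therefore
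\[
|z-y|<2\ell(z)\le C\ell\qquad\text{and}\qquad\nabla F^+(y)=\frac{z-y}{|z-y|}.
\]
The expected number of points $z\in\mathcal P^+\cap B(y,C\ell)$ with $(z-y)/|z-y|$ within $\kappa w/\ell$ of $q$ is $\lesssim h^{-d}\ell^d(\kappa w/\ell)^{d-1}=\kappa^{d-1}$. For a small constant $\kappa$ it is below $c_2/2$. It follows that
\[
1-|q|^2\ge\E|\nabla F^+(y)-q|^2\gtrsim(w/\ell)^2=\eta/\ell .
\]
Since $1-|\nabla\tilde F(y)|^2\ge(1-|q|^2)/2$, identity \eqref{eq:ident} gives $h\int_{T_x}(1-|\nabla\tilde F|^2)^\alpha\gtrsim\eta h^d$. Sum over the cover, which has bounded overlap.
\end{proof}

Suppose now that $d\ge3$ and that $\tau$ is stable. Then
\[
\phi(t)=\sup_{0<\eps\le t}\omega(\eps)\,\eps^{2/d-1}
\]
is bounded and nondecreasing, and $\phi(t)\to0$ as $t\to0$. The next lemma allows potentials that depend on the sample.

\begin{lemma}\label{lem:random}
Let $h\in(0,1]$, and let $F$ be a random element of $\Phi$ that takes countably many values and satisfies $D(F)\le h^{d/2}$. Then
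\[
\int_\X\int_0^\infty\PP\bigl(\eta_{F,h}(x)>t\bigr)^{3/4}\,dt\,dx\lesssim h^{d/2}\phi(Ch).
\]
\end{lemma}

\begin{proof}
First let $F$ be deterministic, $h'\le h$ and $I=\int\eta_{F,h'}\le h|\X|$. By Proposition~\ref{prop:heights},
\[
I\lesssim h'\phi(Ch)\,(h^{d/2}+I)^{1-2/d}.
\]
If $I>h^{d/2}$, this gives $I^{2/d}\lesssim h$. So $I\lesssim h^{d/2}$ in any case, and substituting back yields
\begin{equation}\label{eq:I}
\int\eta_{F,h'}\lesssim h'h^{d/2-1}\phi(Ch).
\end{equation}

Next let $F_1,\dots,F_N\in\Phi$ satisfy $D(F_i)\le h^{d/2}$, and let $\bar F$ be their average. Put $h'=hN^{-1/(1+\gamma)}$. Then $c_{F_i}\le Nc_{\bar F}$ and $NH_{h'}=H_h$. Hence $\ell_{F_i,h}\ge\ell_{\bar F,h'}$ and $\eta_{F_i,h}\le N\eta_{\bar F,h'}$. By \eqref{eq:I},
\begin{equation}\label{eq:maxeta}
\int\max_{i\le N}\eta_{F_i,h}\lesssim N^\alpha h^{d/2}\phi(Ch).
\end{equation}

Finally let $F_1,F_2,\dots$ be independent copies of the random $F$. For $p\in[0,1]$ we have
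\[
p^{3/4}\le3\sum_{j\ge0}2^{-3j/4}\bigl(1-(1-p)^{2^j}\bigr),
\]
as is seen from the term with $2^{-j-1}<p\le2^{-j}$. Take $p=\PP(\eta_{F,h}(x)>t)$ and integrate. The double integral is then at most $3\sum_j2^{-3j/4}\,\E\int\max_{i\le2^j}\eta_{F_i,h}$. The claim follows from \eqref{eq:maxeta}, because $\alpha\le2/3<3/4$.
\end{proof}

\subsection{The Localized Empirical Process}\label{sec:chain}

\begin{proposition}\label{prop:local}
Let $\tau$ be stable with optimal potential $u$. Let $\eps=n^{-1/2}$ and $\xi=\hmu^k-\mu^k$ for some $k$. Then
\[
\sqrt n\;\E\sup_{f\in\Phi^\eps(\tau)}|\xi(f-u)|\to0 .
\]
\end{proposition}

\begin{proof}[Proof for $d=2$]
Let $v=f-u$, and write $v_A$ for the average of $v$ over a set $A$. Integrating in polar coordinates around an interior point $y$ gives
\[
v(y)-v_\X=\int_\X\nabla v(x)\cdot\mathsf k(x,y)\,dx,\qquad
\mathsf k(x,y)=\frac{R(x,y)^2-|x-y|^2}{2|\X|}\,\frac{y-x}{|x-y|^2}.
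\]
Here $R(x,y)$ is the distance from $y$ to $\partial\X$ in the direction $x-y$, so $|\mathsf k(x,y)|\lesssim1/|x-y|$. Put $r=(n\log n)^{-1/2}$ and $W(x)=\int_{|y-x|>r}\mathsf k(x,y)\,d\xi(y)$. By $|\nabla v|\le2$, H\"older's inequality and \eqref{eq:para},
\[
|\xi(v)|\lesssim r+\omega(\eps)^{2/3}\|W\|_{L^3(\X)}.
\]
Rosenthal's inequality gives $\E|W(x)|^3\lesssim(n^{-1}\log n)^{3/2}+n^{-2}r^{-1}\lesssim(n^{-1}\log n)^{3/2}$. By stability, $\omega(\eps)^{2/3}=o((\log n)^{-1/2})$, and the claim follows.
\end{proof}

\begin{proof}[Proof for $d\ge3$]
Choose $f$ measurably from a countable dense subset of $\Phi^\eps(\tau)$ so that it attains the supremum up to $1/n$. Put $v=f-u$ and $F=(f+u)/2$, so that $D(F)\le\eps$. All tubes below belong to $F$. Since $c_f+c_u=2c_F$, any $(\ell,\eta)$-arms for $F$ are $(\ell,2\eta)$-arms for both $f$ and $u$. Set
\[
h_j=2^jn^{-1/d},\qquad\beta_j=2^{-j/4},\qquad0\le j\le J,
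\]
where $1/2<h_J\le1$. Note that $\eps=h_0^{d/2}$ and $n\beta_jh_j^d\ge1$.

\emph{Step 1: Partitions.} Fix a small constant $r$. At level $j$, apply Lemma~\ref{lem:cover} with $(h,\beta)=(h_j,\beta_j)$ to cover $\X$ by tubes $S_i=T_{x_i}^\beta(r)$. Put $P_i=S_i\setminus\bigcup_{i'<i}S_{i'}$, and let $v_j$ equal the average $v_{S_i}$ on $P_i$. Objects of level $j+1$ are marked by a prime.

If $S'_{i'}$ meets $S_i$, their norms are equivalent, by Lemma~\ref{lem:tubes}(ii) at a common point and $\beta_j\asymp\beta_{j+1}$. So both lie in $S_i^*=T_{x_i}^\beta(C_1r)$, where $C_1$ does not depend on $r$, and the three sets have comparable volume. By the volume argument of Lemma~\ref{lem:cover}, each $S_i$ meets boundedly many $S'_{i'}$.

At level $j$ we also take a cover by tubes $T^1_{y_l}(r)$ from Lemma~\ref{lem:cover}. Assign each $i$ to an index $l$ with $x_i\in T^1_{y_l}(r)$. If $r$ is small enough, Lemma~\ref{lem:tubes}(ii) gives
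\[
S_i^*\subset T_{x_i}^\beta(1/4)\cap T_{y_l}.
\]
In particular, the sets $S_i^*$ have bounded overlap.

Let $\cV$ be the class of intersections of $\X$ with Boolean combinations of at most $N_0$ open ellipsoids. For a suitable constant $N_0$, all sets $P_i$ and $P_i\cap P'_{i'}$ belong to $\cV$. This class is deterministic, has finite VC dimension, and has a finite-dimensional Borel parametrization. For a deterministic Borel set $R$ and fixed $p\ge2$, the maximal inequality for VC classes \citep[Theorems~2.6.4 and~2.14.1]{VW} gives the first bound in
\begin{equation}\label{eq:VC}
\Bigl\|\sup_{A\in\cV}|\xi(A\cap R)|\Bigr\|_{L^p(\PP)}\lesssim n^{-1/2}\bigl\|\hmu^k(R)^{1/2}\bigr\|_{L^p(\PP)}\lesssim\sqrt{\frac{|R|+1/n}{n}} .
\end{equation}
The second is the usual bound on binomial moments.

\emph{Step 2: Noise in deterministic cylinders.} Fix a level $j$. For $x\in\X$ and $\lambda\in\{h,2h,4h,\dots\}$, choose a unit vector $e^u(x,\lambda)$ such that $x+\lambda e^u$ maximizes $u$ on $\X\cap\partial B(x,\lambda)$. The choice is measurable in $x$, and it is arbitrary if this set is empty. Put
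\[
w_\lambda=\sqrt{\lambda H_h(\lambda)},\qquad\bar\lambda=\max(\beta\lambda,w_\lambda),\qquad V_\lambda=\bar\lambda w_\lambda^{d-1}\ge\beta h^d\ge1/n .
\]
Consider the cylinder with center $x$, axis $e^u$, half-length $C_2\lambda$ and radius $C_2w_\lambda$. Cut it orthogonally to the axis into $O(1/\beta)$ slices $R_t$ of thickness $\bar\lambda$, the last possibly thinner. Define
\[
Z(x,\lambda)=1+\sqrt{n/V_\lambda}\;\max_t\sup_{A\in\cV}|\xi(A\cap R_t)| .
\]
The slices are deterministic. Apply \eqref{eq:VC} with $p=4(d+1)$ and bound the maximum of the $p$-th powers by their sum. This gives
\begin{equation}\label{eq:Z}
\bigl\|Z(x,\lambda)^{d+1}\bigr\|_{L^4(\PP)}\lesssim\beta^{-1/4}.
\end{equation}

Let $\lambda(x)$ be the value of $\lambda$ with $\lambda\le\ell(x)<2\lambda$, and put $Z(x)=Z(x,\lambda(x))$. If $\ell(x)>h$, shorten the arms $(a,b)$ at $x$ to length $\lambda=\lambda(x)$. Both $(a,b)$ and $(x+\lambda e^u,b)$ are then $(\lambda,2\eta(x))$-arms for $u$. Lemma~\ref{lem:arms}(i) gives
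\[
|e^u(x,\lambda(x))-e(x)|\lesssim w(x)/\ell(x),
\]
and this is trivial if $\ell(x)=h$. So if $C_2$ is large, Lemma~\ref{lem:tubes}(ii) shows that the cylinder for $(x,\lambda(x))$ contains $T_{y_l}$ whenever $x\in T_{y_l}$. If $i$ is assigned to $l$, then $S_i$ meets boundedly many slices of this cylinder, and $|S_i|\asymp V_{\lambda(x)}$. Writing $Z_l=\inf_{T_{y_l}}Z$, we obtain
\begin{equation}\label{eq:cell}
|\xi(A)|\lesssim Z_l\sqrt{|S_i|/n}\lesssim Z_l\,|S_i|\,(n\beta h^d)^{-1/2}\qquad\text{for }A\in\cV,\ A\subset S_i .
\end{equation}

\emph{Step 3: Increments.} For a bounded convex set $S\subset\X$,
\[
\int_S\int_S|v(x)-v(y)|\,dx\,dy\le2^d|S|\int_S\sup_{z\in S-S}|\nabla v(x)\cdot z|\,dx .
\]
To see this, integrate $\nabla v$ along $(1-t)x+ty$, and change variables in $x$ for $t\le1/2$ and in $y$ for $t>1/2$. Apply this to $S_i^*$, with $\ell,w,e$ evaluated at the assigned point $y_l$. Since $\bar\ell\le\beta\ell+w$, whenever $S'_{i'}$ meets $S_i$ we get
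\[
|v_{S_i}-v_{S'_{i'}}|\lesssim\frac1{|S_i|}\int_{S_i^*}\bigl(\beta\ell|\partial_ev|+w|\nabla v|\bigr).
\]
Moreover $|\partial_ev|\le(1-\partial_ef)+(1-\partial_eu)=2(1-\partial_eF)$. By Lemma~\ref{lem:tubes},
\[
\ell\int_{T_{y_l}}|\partial_ev|\lesssim\int_{T_{y_l}}\eta(x)\,dx .
\]
Multiply the bound on the averages by \eqref{eq:cell} for $A=P_i\cap P'_{i'}$. Sum over $i'$, then over all $i$ assigned to $l$, and then over $l$. Bounded overlap gives, for $j<J$,
\begin{equation}\label{eq:incr}
\sqrt n\,|\xi(v_j-v_{j+1})|\lesssim Y_j:=(\beta h^d)^{-1/2}\int_\X Z(x)\bigl(\beta\eta(x)+w(x)|\nabla v(x)|\bigr)\,dx .
\end{equation}

At level $0$ we have $\beta=1$ and $|S_i|\asymp1/n$. Lemma~\ref{lem:arms}(ii), applied to $f$ and $u$ with the same arms, gives $|v-v_0|\lesssim\eta(x_i)$ on $P_i$. This is trivial if $\ell(x_i)=h$. By \eqref{eq:cell}, $(\hmu^k+\mu^k)(P_i)\le|\xi(P_i)|+2\mu^k(P_i)\lesssim Z_l|S_i|$. Hence $\sqrt n|\xi(v-v_0)|\lesssim Y_0$.

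At level $J$ we have $\ell\asymp w\asymp1$. So there are boundedly many tubes, each of volume $\asymp1$. Since $\xi(\X)=0$, the inequality for convex sets gives $|\xi(v_J)|\lesssim\sup_{A\in\cV}|\xi(A)|\int|\nabla v|$.

Adding these bounds gives a pathwise inequality in which the covers no longer appear. Taking expectations and using \eqref{eq:para} and \eqref{eq:VC},
\begin{equation}\label{eq:chain}
\sqrt n\,\E|\xi(v)|\lesssim\sum_{j=0}^J\E Y_j+\omega(\eps)^{d/(d+1)} .
\end{equation}

\emph{Step 4: Summation.} Put $\phi_j=\phi(Ch_j)$. On the event $\lambda(x)=\lambda$ we have $H_h(2\lambda)<\eta(x)\le H_h(\lambda)$. By H\"older's inequality and \eqref{eq:Z},
\[
\E\bigl[Z(x)^{d+1}\eta(x)\bigr]\lesssim\beta^{-1/4}\sum_\lambda H_h(\lambda)\,\PP\bigl(\eta(x)>H_h(2\lambda)\bigr)^{3/4}\lesssim\beta^{-1/4}\int_0^\infty\PP(\eta(x)>t)^{3/4}dt .
\]
As $D(F)\le\eps\le h^{d/2}$, Lemma~\ref{lem:random} yields
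\[
\E\int Z^{d+1}\eta\lesssim\beta^{-1/4}h^{d/2}\phi_j .
\]
Since $Z\ge1$, the first term of $Y_j$ has expectation $\lesssim\beta^{1/4}\phi_j=2^{-j/16}\phi_j$.

For the second term use H\"older's inequality, $w^{d+1}=h^d\eta$, \eqref{eq:para}, and $\omega(\eps)\le h_0^{d/2-1}\phi_j$. Its expectation is at most a constant times
\[
(\beta h^d)^{-1/2}\bigl(\beta^{-1/4}h^{3d/2}\phi_j\bigr)^{\frac1{d+1}}\bigl(h_0^{d/2-1}\phi_j\bigr)^{\frac d{d+1}}
\le\beta^{-1}\Bigl(\frac{h_0}{h}\Bigr)^{\frac{d(d-2)}{2(d+1)}}\phi_j\le2^{-j/8}\phi_j ,
\]
because $d(d-2)/(2(d+1))\ge3/8$. So the sum in \eqref{eq:chain} is $\lesssim\sum_{j\ge0}2^{-j/16}\phi(C2^jn^{-1/d})$. This tends to zero by dominated convergence.
\end{proof}

\subsection{Distributional Limits}

Write $b_n=\E\OT(\htau)-\OT(\tau)\ge0$ for the bias.

\begin{proof}[Proof of Proposition~\ref{prop:bias}]
Let $F\in\Phi^\eps(\tau)$ and $h=n^{-1/d}$. Almost surely all observations are distinct. Then $\htau^+$ and $\htau^-$ are formed by the samples with positive and negative coefficients, respectively, and they are independent. For an optimal plan $\hat\pi$ between them,
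\[
\OT(\htau)-\htau(F)=\int c_F\,d\hat\pi\ge\int_{\X^+}\frac{\eta(x)}8\,\mathbf 1\{\htau^-(N^+(x))=0\}\,d\htau^+(x).
\]
For $x\in\X^+$, Lemma~\ref{lem:blocked} gives $|N^+(x)|\lesssim1/n$. So for large $n$ the indicator has expectation at least $(1-C/n)^{Cn}\ge c$. The density of $\E\htau^+$ is bounded below. Taking expectations, we obtain $b_n+D(F)\gtrsim\int_{\X^+}\eta$.

Exchanging the roles of $\htau^+$ and $\htau^-$ gives the same bound for $\X^-$. By Proposition~\ref{prop:heights}, $b_n+\eps\gtrsim\int_\X\eta\gtrsim n^{-1/d}\cS(F)$. Take the supremum over $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{(c) implies (b).} Stability gives $\omega(0)=0$, so the potential $u$ is unique. The remainder in (b) is
\[
\Delta_n=\OT(\htau)-\htau(u)=\sup_{f\in\Phi}\bigl[(\htau-\tau)(f-u)-D(f)\bigr]\ge0 .
\]
Let $\eps=n^{-1/2}$ and $M_n=\sup_{D(f)\le\eps}(\htau-\tau)(f-u)\ge0$. By Proposition~\ref{prop:local}, $M_n=o_\PP(\eps)$. If $D(f)>\eps$, the function $u+\eps(f-u)/D(f)$ is $\eps$-optimal, so $(\htau-\tau)(f-u)\le M_nD(f)/\eps$. On the event $M_n\le\eps$, such $f$ contribute at most zero to the supremum, and $\Delta_n\le M_n$. This proves (b).

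\emph{(b) implies (a)} by the multivariate central limit theorem.

\emph{Necessity.} Let $X_n=\sqrt n(\OT(\htau)-\OT(\tau))$. Changing one observation changes $X_n$ by $O(n^{-1/2})$, so $\Var X_n=O(1)$ by the Efron--Stein inequality. If $X_n$ converges in distribution, then $\E X_n=\sqrt n\,b_n$ must be bounded. Thus $X_n$ is bounded in $L^2$, and $\sqrt n\,b_n$ converges to the mean of the limit.

Assume (a) and $d\ge3$. Proposition~\ref{prop:bias} with $\eps=0$ forces $\omega(0)=0$. So the potential is unique, and the limit is a centered Gaussian. For $d=2$ the limit is a centered Gaussian under (b). In both cases $\sqrt n\,b_n\to0$.

Now apply Proposition~\ref{prop:bias} with $\eps=\theta n^{-1/2}$ for a fixed $\theta>0$. Since $\omega$ is monotone,
\[
\limsup_{\eps\to0}\omega(\eps)\,\eps^{2/d-1}\le\theta^{2/d}/c .
\]
Letting $\theta\to0$ gives $\omega(\eps)=o(\eps^{1-2/d})$. This is (c) for $d\ge3$, and it is the last assertion for $d=2$.
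\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fdott}]
The convergence follows by summing the expansions in (b). Suppose that $\varsigma=0$. Then each $\psi_k=\sum_mL_{mk}u_m$ is constant on $\X$. The rows of $L$ sum to zero, so $\sum_k\psi_k=0$. Hence $\sum_m\OT(\tau_m)=\sum_k\mu^k(\psi_k)=0$. This is impossible, because the zero contrast has $\omega\equiv|\X|$ and is not stable.

For the converse, the Efron--Stein argument above shows that the sum of the biases is $o(n^{-1/2})$. Each bias is nonnegative, so each is $o(n^{-1/2})$. The last step of the preceding proof then applies to every row.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:five}]
For $u\in\Phi^*(\tau)$ and $t\in(0,1)$ we have $D((1-t)u)=t\OT(\tau)$ and $\cS((1-t)u)\ge|\X|t^\alpha$. So $\omega(\eps)\gtrsim\eps^\alpha$ for small $\eps$. This excludes stability when $\alpha\le1-2/d$, that is, when $d\ge5$. For the bias, use Proposition~\ref{prop:bias} with $\eps$ a small multiple of $n^{-2/(d-1)}$.
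\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ci}]
By compactness of $\Phi$ and the law of large numbers, $D(\hat u)\le2\sup_{f\in\Phi}|(\htau-\tau)(f)|\to0$ in probability. Compactness and uniqueness then give $\hat u\to u$ uniformly, in probability. Hence $\hat\varsigma\to\varsigma>0$ in probability, and Slutsky's theorem applies.
\end{proof}

\subsection{Criteria for Stability}

\begin{proof}[Proof of Proposition~\ref{prop:sigma}]
By \eqref{eq:sigma}, $\int(1-|\nabla f|^2)\sigma\le2D(f)$ for $f\in\Phi$. H\"older's inequality on $\{\sigma>t\}$ gives
\[
\omega(\eps)\le|\{\sigma\le t\}|+(2\eps)^\alpha\Bigl(\int_{\sigma>t}\sigma^{-\gamma}\Bigr)^{1-\alpha}.
\]
For $d=2$ take $t=\sqrt\eps$, so that the second term is $O(\eps^{\alpha/2})$. For $d=3,4$ put $\kappa=d/2-1<\gamma$. Summing over dyadic level sets gives $\int_{\sigma>t}\sigma^{-\gamma}=o(t^{\kappa-\gamma})$. With $t=\eps^{2/d}$ both terms are $o(t^\kappa)=o(\eps^{1-2/d})$.
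\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:density}]
The set $\Sigma$ is Lebesgue null. Take a Whitney decomposition of $\R^d\setminus\Sigma$ into dyadic cubes $Q$ whose side $r$ satisfies $r\le\dist(Q,\Sigma)\lesssim r$. Those that meet $\X$ have $r\lesssim1$, and by the volume assumption there are $O(r^{1-d})$ of them with side $r$. On the convex set $A=Q\cap\X$ the density $g$ has constant sign. By symmetry assume $g\ge cr^a$ there.

Let $u\in\Phi^*(\tau)$. For $\pi$-almost every $(x,y)$ with $x\in A$, the segment $[x,y]$ meets $\Sigma$, so it has length at least $r$. Along it $u$ decreases at unit speed, and its direction is $-\nabla u(x)$. Take two such points $x,x'$ with gradients $e,e'$, and put $z=x-x'$. Then
\[
2r=u(x)-u(x'-re')+u(x')-u(x-re)\le|z+re'|+|re-z| .
\]
Squaring and using $(A_1+A_2)^2\le2A_1^2+2A_2^2$ gives $r\,z\cdot(e-e')\le|z|^2$. So for $0\le\theta<r$ the map $\Theta_\theta(x)=x-\theta\nabla u(x)$ satisfies
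\[
|\Theta_\theta(x)-\Theta_\theta(x')|\ge(1-\theta/r)|x-x'|
\]
on a subset of $A$ of full measure.

Let $0<\lambda\le r/2$. Let $\varrho$ be the density of the image of Lebesgue measure on $A$ under $\Theta_\theta$, averaged over $\theta\in[0,\lambda]$. Then
\[
\varrho\le(1-\lambda/r)^{-d}\le1+C\lambda/r,\qquad\int\varrho=|A|,\qquad\sigma\ge cr^a\lambda\varrho,
\]
where the last bound follows from \eqref{eq:sigmapi}. The function $\varrho$ vanishes outside the $\lambda$-neighborhood of $A$. By convexity, this neighborhood has volume at most $|A|+C\lambda r^{d-1}$. Integrating the nonnegative function $1+C\lambda/r-\varrho$ over it gives $|A\cap\{\varrho\le1/2\}|\lesssim\lambda r^{d-1}$.

Choose $\lambda=2t/(cr^a)$ if this is at most $r/2$, and otherwise use $|A|\le r^d$. In both cases
\[
|A\cap\{\sigma\le t\}|\lesssim r^{d-1}\min(r,tr^{-a}).
\]
Summing over all cubes gives $|\{\sigma\le t\}|\lesssim\sum_{r\text{ dyadic}}\min(r,tr^{-a})\lesssim t^{1/(1+a)}$. Stability now follows from Proposition~\ref{prop:sigma}.
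\end{proof}

\end{document}
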